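\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\mathrm{wt}}

\title{Nearly optimal weights for exact threshold functions\\ of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{exact threshold function} $f:\cube\to\{0,1\}$ accepts precisely the solutions of one linear equation $w\cdot x=t$. Its \emph{dimension} is the dimension of the affine span of the accepted points. Babai, Hansen, Podolskii and Sun \cite{BHPS} asked how large the integer weights of a function of dimension $k$ have to be. They showed that weights $n^{2^k}$ always suffice and that weights of roughly $(n/k)^k$ are sometimes necessary, and they left the gap as an open problem.

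We prove that every exact threshold function of dimension $k\ge1$ has integer weights of magnitude at most $(200k^7n)^k$. Such weights can be computed in deterministic polynomial time from $k+1$ affinely independent accepted points. Hence the worst-case weight is $\Theta(n^k)$ for each fixed $k$, and $n^{\Theta(k)}$ over the whole range $1\le k\le n-1$. We also prove the upper bound $(n/\sqrt k)^{(1+o(1))k}$, which gives the exact constant in the exponent when $k=n^{o(1)}$ and when $k=n^{1-o(1)}$.

The proofs have two parts: (1) a structural result showing that $k+1$ inner products and $O(k\log k)$ coordinates decide whether a point of the cube lies in the span of $k$ given points of the cube; (2) two methods for merging these few tests into a single equation with small coefficients.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation.}
A function $f:\cube\to\{0,1\}$ is an \emph{exact threshold function} if there are \emph{weights} $w\in\R^n$ and a \emph{threshold} $t\in\R$ such that
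\[
f(x)=1 \quad\Longleftrightarrow\quad w\cdot x=t .
\]
The accepted sets of these functions are the intersections of the cube with affine subspaces. In circuit complexity they serve as gates, and they are closely tied to ordinary threshold gates \cite{HP}. In integer programming they appear as the feasible sets of systems of linear equations in $0/1$ variables.

The weights can always be taken to be integers. We write $\wt(f)$ for the least value of $\|w\|_\infty$ over all integer representations of $f$. If $f$ is not identically zero, its \emph{dimension} is the dimension of the affine span of $f^{-1}(1)$. A function of dimension $0$ has weights $\pm1$, and the only function of dimension $n$ is the constant $1$. This paper is about the dimensions in between.

\begin{quote}
{\bf The weight problem in dimension $k$} \cite{BHPS}: For $1\le k\le n-1$, determine $W(n,k)$, the largest value of $\wt(f)$ over exact threshold functions $f$ of dimension $k$ on $n$ variables.
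\end{quote}

\noindent{\bf Prior work.}
Without a restriction on the dimension, the size of weights is well understood. For ordinary threshold functions the worst case is $n^{(1/2+o(1))n}$. The upper bound is due to Muroga, Toda and Takasu \cite{MTT}. The lower bound is due to H{\aa}stad \cite{Has} when $n$ is a power of two, and to Alon and Vu \cite{AV} in general. Babai, Hansen, Podolskii and Sun \cite{BHPS} proved that the same estimate holds for exact threshold functions.

The same paper introduced the classification by dimension. It gives the upper bound $n^{2^k}$ for $W(n,k)$ and a lower bound of roughly $(n/k)^k$, and it poses the gap between them as a challenge for future work. We know of no later improvement. The upper bound is quasi-polynomial only for $k=O(\log\log n)$, and once $k$ exceeds $\log n$ it is weaker than the bound that ignores the dimension.

A related line of work in integer programming studies \emph{aggregation}, in which a system of linear equations is replaced by one equation with the same solutions; see Mathews \cite{Mat}, Bradley \cite{Bra}, and Glover and Woolsey \cite{GW}. The coefficients produced by these methods grow at least exponentially with the number of equations. A subspace of dimension $k$ is defined by $n-k$ equations, so direct aggregation does not benefit from small $k$.

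\subsection{Our results.}
Our first theorem lowers the exponent of $n$ from $2^k$ to $k$.

\begin{theorem}[Main]\label{thm:main}
Every exact threshold function $f:\cube\to\{0,1\}$ of dimension $k\ge1$ satisfies
\[
\wt(f)\le (200\,k^7\,n)^k .
\]
Given $k+1$ affinely independent points of $f^{-1}(1)$, a deterministic algorithm finds an integer representation obeying this bound in time polynomial in $n$.
\end{theorem}

When $k$ is a power of $n$, the factor $k^{7k}$ affects the constant in the exponent. The second theorem replaces it by a factor that is smaller than $1$ for large $k$.

\begin{theorem}[Large dimension]\label{thm:large}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ such that, for all $1\le k\le n-1$,
\[
W(n,k)\le n^{C_\eps}\left(\frac{C_\eps\, n}{k^{1/2-\eps}}\right)^{k}.
\]
\end{theorem}

Combining the two theorems with the known lower bounds gives the following answer to the weight problem.

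\begin{corollary}\label{cor:tight}
As $n\to\infty$:
\begin{enumerate}
\item[(a)] For each fixed $k\ge1$, $W(n,k)=\Theta(n^k)$. If representations are measured by their total weight $\|w\|_1$ instead, the worst case is $\Theta(n^{k+1})$.
\item[(b)] Uniformly for $1\le k\le n-1$,
\[
n^{(1/3-o(1))k}\ \le\ W(n,k)\ \le\ (n/\sqrt k)^{(1+o(1))k}.
\]
In particular $W(n,k)=n^{\Theta(k)}$.
\item[(c)] $W(n,k)=n^{(1+o(1))k}$ if $k=n^{o(1)}$, and $W(n,k)=n^{(1/2+o(1))k}$ if $k=n^{1-o(1)}$.
\end{enumerate}
\end{corollary}

Thus $\Theta(k\log n)$ bits per weight are necessary and sufficient in the worst case. For example, quasi-polynomial weights suffice for all functions of polylogarithmic dimension. We do not determine the constant in the exponent when $k=n^\alpha$ for a fixed $0<\alpha<1$; see Section~\ref{sec:concl}.

\subsection{The main structural result.}
Both upper bounds come from the fact that the $n-k$ equations of the subspace are highly redundant on the cube. We write $\one$ for the all-ones vector and $x_J$ for the restriction of $x$ to a set $J$ of coordinates. Logarithms are to base $2$.

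\begin{theorem}[Structural result]\label{thm:struct}
Let $V$ be the span of linearly independent points $p_1,\dots,p_k\in\cube$. There is a set $J\subseteq[n]$ with the following property. If $x\in\cube$ and $z\in V$ satisfy
\[
x_J=z_J,\qquad p_i\cdot x=p_i\cdot z\quad(1\le i\le k),\qquad \one\cdot x=\one\cdot z,
\]
then $x=z$. Moreover, $|J|\le(1+2^{1/\eps})k+\frac{\eps}{2}k\log k$ for every $\eps\in(0,1]$.
\end{theorem}

\noindent{\bf Discussion.}
The key step adapts the argument by which Chow \cite{Chow} showed that a threshold function is determined by its degree-$0$ and degree-$1$ moments. One pairs a difference with a vector that has the same signs as the difference, so that nothing can cancel. In our setting that vector is $\one-2z$. It varies with $z$, but it always lies in the span of $\one,p_1,\dots,p_k$, which is why $k+1$ inner products are enough.

The restriction to two values per coordinate is essential. On $\{-1,0,1\}^n$, an equation whose only solution is the origin must have $2^n$ distinct subset sums. Its weights are therefore at least $(2^n-1)/n$, although its solution set has dimension $0$.

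\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and collects standard facts, and Section~\ref{sec:overview} explains the proofs informally. Theorem~\ref{thm:struct} is proved in Section~\ref{sec:struct}, Theorem~\ref{thm:main} in Section~\ref{sec:alg}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}. Section~\ref{sec:lower} gives the lower bounds and derives Corollary~\ref{cor:tight}. Section~\ref{sec:concl} lists some remaining questions.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Normalization.}
Let $f$ have dimension $k\ge1$. Substituting $1-x_j$ for $x_j$ changes neither the dimension nor the magnitudes of the weights, so we may assume that $f(0)=1$. Let $V$ be the linear span of $f^{-1}(1)$. Every representation of $f$ then has $t=0$ and $w\in V^\perp$, and hence $f^{-1}(1)=V\cap\cube$. Call $w\in\Z^n$ \emph{separating} if
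\[
w\in V^\perp\qquad\text{and}\qquad w\cdot x\ne0\ \text{ for all }x\in\cube\setminus V .
\]
Then $\wt(f)$ is the least sup norm of a separating vector. Conversely, for any linear subspace $V$, the set $V\cap\cube$ is the accepted set of an exact threshold function: take a generic $w\in V^\perp$.

Fix a basis $p_1,\dots,p_k\in\cube$ of $V$, and let $A$ be the $k\times n$ matrix with these rows. Thus $V^\perp=\ker A$. For $K\subseteq[n]$, let $A_K$ consist of the columns indexed by $K$. By Hadamard's inequality, every minor of a $0/1$ matrix with $k$ rows has absolute value at most
\[
\Delta:=k^{k/2}.
\]

\subsection{Pivot coordinates.}
Choose $I\subseteq[n]$ with $|I|=k$ such that $A_I$ is nonsingular and all entries of $B:=A_I^{-1}A$ have absolute value at most $2$. Such a set can be found in polynomial time. Indeed, if some entry exceeds $2$ in absolute value, then by Cramer's rule exchanging one column more than doubles $|\det A_I|$, and this can happen at most $\log\Delta$ times. Put
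\[
D:=|\det A_I|\le\Delta .
\]
The matrix $DB$ is integral. Its rows are indexed by $I$, and $B_I$ is the identity.

For $x\in\R^n$, let $z(x):=B^{T}x_I$ be the unique vector of $V$ that agrees with $x$ on $I$. The \emph{residual} $r(x):=x-z(x)$ is linear in $x$ and vanishes exactly on $V$. Also
\begin{equation}\label{eq:res}
\|r(x)\|_\infty\le 2k+1\le3k\qquad\text{for }x\in\cube .
\end{equation}
For $u\in\Z^n$ define $u^\sharp:=D\,(u-\iota(Bu))$, where $\iota:\R^I\to\R^n$ pads a vector with zeros. Then
\begin{equation}\label{eq:sharp}
u^\sharp\in\Z^n\cap V^\perp\qquad\text{and}\qquad u^\sharp\cdot x=D\;u\cdot r(x)\quad\text{for all }x\in\R^n .
\end{equation}

\subsection{Counting subset sums.}
Stanley \cite{Sta} proved that for an integer matrix $A$, the number of integer points in the zonotope $\{Ay:y\in[0,1]^n\}$ equals $\sum_K h(K)$. Here $K$ ranges over the index sets of linearly independent columns, $h(K)$ is the greatest common divisor of the $|K|\times|K|$ minors of $A_K$, and $h(\emptyset)=1$. For our matrix there are at most $(en/k)^k$ terms, each at most $\Delta$. This gives:

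\begin{fact}\label{fact:zonotope}
$|\{Ax:x\in\cube\}|\le(en/\sqrt k)^k$.
\end{fact}

\subsection{Two ways to merge linear forms.}
The first method is the classical mixed-radix aggregation \cite{Mat,Bra,GW}. We need a version in which a form has a small denominator only when the earlier forms vanish.

\begin{lemma}\label{lem:stack}
Let $L_1,\dots,L_m$ be linear forms on $\R^n$, and let $d_i,R_i$ be positive integers. Suppose that for all $x\in\cube$ and all $i$:
\begin{itemize}
\item $|L_i(x)|\le R_i$;
\item if $L_1(x)=\dots=L_{i-1}(x)=0$, then $d_iL_i(x)\in\Z$.
\end{itemize}
Put $H_i=\prod_{l\ge i}(1+d_lR_l)$, with $H_{m+1}=1$, and let $L=\sum_i d_iH_{i+1}L_i$. Then for $x\in\cube$ we have $|L(x)|<H_1$, and $L(x)=0$ only if all $L_i(x)$ are zero.
\end{lemma}

\begin{proof}
Since $d_iH_{i+1}R_i+H_{i+1}=H_i$, downward induction gives $|\sum_{l\ge i}d_lH_{l+1}L_l(x)|<H_i$. If $i$ is the first index with $L_i(x)\neq0$, the $i$th term has absolute value at least $H_{i+1}$. The later terms cannot cancel it.
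\end{proof}

The second method is a greedy form of the union bound. Its cost is the number of points to be avoided.

\begin{lemma}\label{lem:avoid}
Let $X\subset\R^n$ be finite, and let $v,b_1,\dots,b_m\in\Z^n$. Suppose that no $x\in X$ is orthogonal to all the $b_i$. Then there are integers $t_i\ge0$ with $\sum_it_i\le|X|$ such that $(v+\sum_it_ib_i)\cdot x\neq0$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $X_i$ be the set of $x\in X$ for which $i$ is the last index with $b_i\cdot x\ne0$. Choose $t_1,t_2,\dots$ in order. Once $t_1,\dots,t_{i-1}$ are fixed, each $x\in X_i$ rules out at most one value of $t_i$, so some $t_i\in\{0,\dots,|X_i|\}$ works for all of $X_i$. Later choices do not affect $X_i$.
\end{proof}

\section{Overview of the proofs}\label{sec:overview}

It is easy to see how an exponent of $2^k$ can arise. The matrix $A$ has up to $2^k$ different columns. For each of them, one equation can say that all coordinates with that column are equal. Merging these equations costs a factor of up to $n$ for each one.

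We use different equations. A point $x$ lies in $V$ exactly when it equals $z(x)$, the only vector of $V$ that is consistent with its pivot coordinates. Suppose first that $z(x)$ is itself a point of the cube. Then the Hamming distance between $x$ and $z(x)$ is $(\one-2z(x))\cdot r(x)$. This expression is quadratic in $x$, but it vanishes whenever the $k+1$ \emph{linear} forms $p_i\cdot r(x)$ and $\one\cdot r(x)$ vanish. The same reasoning applies whenever $z(x)$ is an integer vector. Three issues remain.

\medskip\noindent{\bf Fractional points.}
The vector $z(x)$ need not be integral. However, its class modulo $\Z^n$ lies in an abelian group with $k$ generators and order at most $k^{k/2}$. Integrality can therefore be tested by $k$ more forms whose ranges do not depend on $n$.

\medskip\noindent{\bf The exponent $k+1$.}
Merging all these forms would give weights of order $n^{k+1}$. To save a factor of $n$, we make the last form the most significant digit, so that only its coefficients matter and not its range. These coefficients must then be bounded independently of $n$. We obtain them by projecting $\one$ onto $V^\perp$ and rounding. The rounding error is harmless because the value of the form grows at least as fast as $\|r(x)\|_1$.

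\medskip\noindent{\bf The dependence on $k$.}
By Fact~\ref{fact:zonotope}, the forms take only about $(n/\sqrt k)^k$ joint values on the cube. Lemma~\ref{lem:avoid} multiplies this count by the size of the coefficients, which can be as large as $k^{k/2}$. For Theorem~\ref{thm:large} we show that all but $\eps k$ dimensions of the relevant space are spanned by vectors of polynomial size. Long vectors are then needed for only a small number of joint values, and the two costs are added rather than multiplied.

\section{Proof of Theorem~\ref{thm:struct}}\label{sec:struct}

\subsection{Integer points of $V$.}

\begin{lemma}\label{lem:sign}
Let $z\in V\cap\Z^n$ and $x\in\cube$, and suppose that $x-z\in V^\perp$. Then
\[
\one\cdot(x-z)\ge\|x-z\|_1 .
\]
\end{lemma}

\begin{proof}
Since $z\cdot(x-z)=0$, we have
\[
\one\cdot(x-z)=\sum_{j=1}^n(1-2z_j)(x_j-z_j).
\]
If $z_j\le0$, then $1-2z_j\ge1$ and $x_j-z_j\ge0$. If $z_j\ge1$, then $1-2z_j\le-1$ and $x_j-z_j\le0$. In both cases the $j$th term is at least $|x_j-z_j|$.
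\end{proof}

\subsection{Testing integrality.}
Consider the lattices
\[
\Lambda_0=\{z\in V:z_I\in\Z^I\},\qquad\Lambda=V\cap\Z^n,
\]
and their quotient $G=\Lambda_0/\Lambda$. The map $z\mapsto z_I$ identifies $\Lambda_0$ with $\Z^k$. The rows of $A$ lie in $\Lambda$ and generate a sublattice of index $D$ in $\Lambda_0$. Hence $G$ is generated by $k$ elements and $|G|\le D$.

Each coordinate $j$ defines a character $\chi_j:G\to\Q/\Z$ by $\chi_j(z)=z_j\bmod1$. By duality for finite abelian groups, a set of characters generates the character group $\widehat G\cong G$ if and only if its common kernel is trivial. In particular, $\chi_1,\dots,\chi_n$ generate $\widehat G$. Fix an inclusion-minimal set $J_0\subseteq[n]$ such that $\{\chi_j:j\in J_0\}$ generates $\widehat G$.

The next bound is proved one prime at a time, as in the work of Aliev, Averkov, De Loera and Oertel \cite{AADO} on sparse generating sets of lattices.

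\begin{lemma}\label{lem:J}
If $z\in\Lambda_0$ and $z_{J_0}$ is integral, then $z\in\Z^n$. Moreover, $|J_0|\le\log D$, and $|J_0|\le2^{1/\eps}k+\eps\log D$ for every $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
The first statement says that the common kernel of the $\chi_j$, $j\in J_0$, is trivial.

For a prime $p$, let $\rho_p$ be the dimension of $\widehat G/p\widehat G$ over $\mathbb F_p$. Then $\rho_p\le k$ and $\prod_pp^{\rho_p}\le|G|\le D$. For each $p$, choose $\rho_p$ elements of $J_0$ whose characters span $\widehat G/p\widehat G$. Together the chosen characters generate $\widehat G$, because the quotient by the subgroup they generate has no quotient of prime order. By minimality, $|J_0|\le\sum_p\rho_p\le\log D$.

For the last bound, the primes $p\le2^{1/\eps}$ contribute at most $2^{1/\eps}k$ to the sum. Every larger prime satisfies $\rho_p\le\eps\rho_p\log p$, so those primes contribute at most $\eps\log D$.
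\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Let $J=I\cup J_0$. The bound on $|J|$ follows from Lemma~\ref{lem:J} and $\log D\le\frac k2\log k$. Suppose that $x$ and $z$ satisfy the hypotheses. Since $z_J=x_J$ is integral, Lemma~\ref{lem:J} gives $z\in\Z^n$. The equations $p_i\cdot x=p_i\cdot z$ say that $x-z\in V^\perp$. By Lemma~\ref{lem:sign}, $\|x-z\|_1\le\one\cdot(x-z)=0$.
\end{proof}

\section{The Algorithm and its Analysis}\label{sec:alg}

Call $x\in\cube$ \emph{critical} if $z(x)\in\Z^n$ and $r(x)\in V^\perp$. We construct two integer vectors $\varphi,\gamma\in V^\perp$. The first is nonzero on all points of the cube that are not critical. The second is positive on all critical points outside $V$. The output is a combination of the two.

\subsection{Points that are not critical.}
We first compress the integrality test to $k$ forms.

\begin{lemma}\label{lem:chars}
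There are $u_1,\dots,u_k\in\Z^n$ and positive integers $d_1,\dots,d_k$, with $\prod_id_i\le D$ and $\|u_i\|_1\le k^2d_i$, such that for every $z\in\Lambda_0$:
\begin{enumerate}
\item[(i)] if $u_1\cdot z,\dots,u_{i-1}\cdot z$ are integers, then so is $d_i\,u_i\cdot z$;
\item[(ii)] if $u_1\cdot z,\dots,u_k\cdot z$ are integers, then $z\in\Z^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=\bigoplus_{i=1}^k\Z/d_i\Z$ with $d_k\mid d_{k-1}\mid\dots\mid d_1$, allowing $d_i=1$. Let $\psi_i$ be the character that sends an element with $i$th component $a$ to $a/d_i\bmod 1$. Let $G_i$ be the common kernel of $\psi_1,\dots,\psi_i$. Then $G_0=G$, $G_k=0$, and $d_iG_{i-1}=0$.

Express $\psi_i=\sum_{j\in J_0}c_{ij}\chi_j$ with integers $c_{ij}$. Let $u_i$ be the vector supported on $J_0$ whose $j$th entry is the residue of $c_{ij}$ in $\{0,\dots,d_i-1\}$. Then $\|u_i\|_1\le d_i\log D\le k^2d_i$.

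If the class of $z$ lies in $G_{i-1}$, then $d_iz\in\Z^n$. Hence $d_i\,u_i\cdot z\in\Z$ and $u_i\cdot z\equiv\psi_i(z)\pmod1$. By induction on $i$, the numbers $u_1\cdot z,\dots,u_i\cdot z$ are all integers if and only if the class of $z$ lies in $G_i$. Both statements follow.
\end{proof}

\begin{proposition}\label{prop:phi}
There are a vector $\varphi\in\Z^n\cap V^\perp$ and an integer $q\le(16k^{11/2}n)^k$ such that for every $x\in\cube$ we have $|\varphi\cdot x|<q$, and $\varphi\cdot x=0$ only if $x$ is critical.
\end{proposition}

\begin{proof}
For $1\le i\le k$ define
\[
L_i(x)=u_i\cdot r(x),\qquad L_{k+i}(x)=p_i\cdot r(x).
\]
We apply Lemma~\ref{lem:stack} to these $2k$ forms. For $L_i$ we use $d_i$ from Lemma~\ref{lem:chars} and $R_i=3k^3d_i$. For $L_{k+i}$ we use $d_{k+i}=1$ and $R_{k+i}=3kn$.

The size bounds follow from \eqref{eq:res}. To check the denominators, let $x\in\cube$. Then $z(x)\in\Lambda_0$, and $L_l(x)=0$ implies $u_l\cdot z(x)=u_l\cdot x\in\Z$ for $l\le k$. So Lemma~\ref{lem:chars}(i) gives the required condition for $L_1,\dots,L_k$. If these $k$ forms all vanish at $x$, then $z(x)\in\Z^n$ by Lemma~\ref{lem:chars}(ii), and the remaining forms take integer values at $x$. If all $2k$ forms vanish, then $x$ is critical.

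The merged form is $L(x)=u\cdot r(x)$ for some $u\in\Z^n$. Let $\varphi=u^\sharp$ and $q=DH_1$. By \eqref{eq:sharp}, $\varphi\cdot x=DL(x)$, so $\varphi$ has the stated properties. Finally,
\[
q=D\,(1+3kn)^k\prod_{i=1}^k(1+3k^3d_i^2)\le D^3(4kn)^k(4k^3)^k\le(16k^{11/2}n)^k .\qedhere
\]
\end{proof}

\subsection{Critical points.}
The next two lemmas give bounds that do not depend on $n$. The first uses the determinantal formula for least squares, which goes back to Jacobi (see \cite{BT}).

\begin{lemma}\label{lem:proj}
The orthogonal projection $g$ of $\one$ onto $V^\perp$ satisfies $\|g\|_\infty\le2k\Delta$.
\end{lemma}

\begin{proof}
We have $g=\one-A^T\tau$, where $AA^T\tau=A\one$. Let $A^{(i)}$ be obtained from $A$ by replacing row $i$ with $\one$. By Cramer's rule and the Cauchy--Binet formula,
\[
\tau_i=\frac{\det\big(A\,(A^{(i)})^T\big)}{\det(AA^T)}=\frac{\sum_{|K|=k}\det A_K\,\det A^{(i)}_K}{\sum_{|K|=k}(\det A_K)^2}.
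\]
Each $\det A_K$ is an integer, so $|\det A_K|\le(\det A_K)^2$. Also $|\det A^{(i)}_K|\le\Delta$. Therefore $|\tau_i|\le\Delta$, and $\|g\|_\infty\le1+k\Delta\le 2k\Delta$.
\end{proof}

\begin{lemma}\label{lem:round}
For every $v\in V^\perp$ there is $\gamma\in\Z^n\cap V^\perp$ with $\|\gamma-v\|_\infty\le3kD$.
\end{lemma}

\begin{proof}
The polytope
\[
\{y\in\R^n:\ Ay=0,\ \ \lfloor v_j/D\rfloor\le y_j\le\lfloor v_j/D\rfloor+1\text{ for all }j\}
\]
contains $v/D$. Let $y$ be one of its vertices. At most $k$ coordinates of $y$ are not integers. Round them down to obtain $a\in\Z^n$, so that $\|a-v/D\|_\infty\le1$ and $\|a-y\|_1\le k$. Since $By=0$, we get $\|Ba\|_\infty=\|B(a-y)\|_\infty\le2k$. The vector $\gamma=a^\sharp=Da-D\,\iota(Ba)$ lies in $\Z^n\cap V^\perp$, and $\|\gamma-v\|_\infty\le D+2kD\le3kD$.
\end{proof}

\begin{proposition}\label{prop:gamma}
There is $\gamma\in\Z^n\cap V^\perp$ with $\|\gamma\|_\infty\le11k^{k+2}$ such that $\gamma\cdot x>0$ for every critical point $x\notin V$.
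\end{proposition}

\begin{proof}
Let $\mu=3kD$, and apply Lemma~\ref{lem:round} to $v=(\mu+1)g$. By Lemma~\ref{lem:proj},
\[
\|\gamma\|_\infty\le4k\Delta\cdot2k\Delta+3k\Delta\le11k^2\Delta^2=11k^{k+2}.
\]
Let $x\notin V$ be critical, and write $r=r(x)\neq0$. Since $r\in V^\perp$ and $\one-g\in V$, we have $g\cdot r=\one\cdot r$. By Lemma~\ref{lem:sign}, this is at least $\|r\|_1$. Hence
\[
\gamma\cdot x=\gamma\cdot r\ge(\mu+1)\,g\cdot r-\mu\|r\|_1\ge\|r\|_1>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
The algorithm outputs
\[
w=\varphi+q\gamma\ \in\ \Z^n\cap V^\perp .
\]
Suppose that $x\in\cube$ and $w\cdot x=0$. Then $q$ divides $\varphi\cdot x$. Since $|\varphi\cdot x|<q$, both $\varphi\cdot x$ and $\gamma\cdot x$ are zero. Proposition~\ref{prop:phi} shows that $x$ is critical, and Proposition~\ref{prop:gamma} then shows that $x\in V$. So $w$ is separating.

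Applying Proposition~\ref{prop:phi} to the unit vectors gives $\|\varphi\|_\infty<q$. Using $12k^2\le12^k$, we obtain
\[
\|w\|_\infty\le q\,(1+11k^{k+2})\le12k^2\,(16k^{13/2}n)^k\le(200k^7n)^k .
\]

It remains to check the running time. We use one of the $k+1$ given points for the normalization, and the others become $p_1,\dots,p_k$. The set $I$ is found as in Section~\ref{sec:prelim}. The set $J_0$ is found by deleting coordinates one at a time, as long as the remaining characters generate $\widehat G$. These tests, the cyclic decomposition of $G$, and the coefficients $c_{ij}$ all reduce to Hermite and Smith normal forms and linear Diophantine systems. These take polynomial time \cite{KB,Sch}. Finally, $g$ comes from one rational linear system, and the vertex in Lemma~\ref{lem:round} comes from linear programming. \qed

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Fix $\eps\in(0,1)$ and note that $n\ge2$. Let $J=I\cup J_0$ as in Theorem~\ref{thm:struct}, and let $e_j$ denote the $j$th unit vector. Define
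\[
\mathcal U=\{e_j:j\in J\}\cup\{p_1,\dots,p_k,\one\},\qquad F=\mathrm{span}(\mathcal U),\qquad E=F\cap V^\perp .
\]
For $u\in\mathcal U$, the vector $u^\sharp$ lies in $E$, because $\iota(Bu)$ is supported on $I\subseteq J$. By \eqref{eq:res} and \eqref{eq:sharp} applied to unit vectors,
\begin{equation}\label{eq:long}
\|u^\sharp\|_\infty\le3knD .
\end{equation}
Theorem~\ref{thm:struct}, applied with $z=z(x)$, shows that every $x\in\cube\setminus V$ has $u^\sharp\cdot x\ne0$ for some $u\in\mathcal U$.

Call two points of the cube \emph{equivalent} if they have the same inner product with every vector of $F$. The class of $x$ is determined by $x_J$, $Ax$ and $\one\cdot x$. By Fact~\ref{fact:zonotope}, the number of classes is at most
\[
N:=2^{|J|}\,(n+1)\,(en/\sqrt k)^k .
\]
Let $X$ contain one point of $\cube\setminus V$ from each class that has such a point. An integer vector $w\in E$ is separating as soon as $w\cdot x\ne0$ for all $x\in X$.

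\subsection{Short vectors span most of $E$.}
Put $T=\lceil n^{2/\eps}\rceil$. Call a vector \emph{short} if it lies in $E\cap\Z^n$ and has sup norm at most $nT$. Let $E_0$ be the span of the short vectors.

Since $A_I$ is nonsingular, the vectors $e_i$ with $i\in I$ are linearly independent modulo $V^\perp$, and hence modulo $E_0$. Extend them by further members of $\mathcal U$ to a basis $v_1,\dots,v_{k+s}$ of $F$ modulo $E_0$. Note that $k+s\le n$.

\begin{claim}\label{clm:s}
$s\le\eps k$.
\end{claim}

\begin{proof}
We use the pigeonhole argument behind Siegel's lemma. For $c\in\{0,\dots,T\}^{k+s}$, the vector $v(c)=\sum_lc_lv_l$ has entries in $\{0,\dots,nT\}$. So $Av(c)$ has entries in $\{0,\dots,n^2T\}$. If $Av(c)=Av(c')$, then $v(c)-v(c')$ is short. It then lies in $E_0$, and independence modulo $E_0$ forces $c=c'$. Therefore
\[
(T+1)^{k+s}\le(n^2T+1)^k\le n^{2k}(T+1)^k .
\]
This gives $n^{2s/\eps}\le(T+1)^s\le n^{2k}$.
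\end{proof}

Let $X'$ be the set of points of $X$ that are orthogonal to $E_0$. We bound its size in the way Odlyzko \cite{Odl} bounds the number of cube points in a subspace, by exhibiting a few linear functions that determine the rest.

\begin{claim}\label{clm:few}
$|X'|\le2^k(n+1)^{\eps k}$.
\end{claim}

\begin{proof}
If $x\perp E_0$, then the numbers $v_l\cdot x$ determine the class of $x$. The first $k$ of them are coordinates of $x$, so they lie in $\{0,1\}$. The other $s$ lie in $\{0,\dots,n\}$. Now apply Claim~\ref{clm:s}.
\end{proof}

\subsection{Completing the proof.}
Apply Lemma~\ref{lem:avoid} to $X'$, with $v=0$ and with the vectors $u^\sharp$, $u\in\mathcal U$. By \eqref{eq:long}, this gives $w'\in E\cap\Z^n$ such that $\|w'\|_\infty\le3knD|X'|$ and $w'\cdot x\ne0$ for all $x\in X'$.

Apply the lemma again to $X\setminus X'$, with $v=w'$ and with the short vectors. This gives $w\in E\cap\Z^n$ such that $\|w-w'\|_\infty\le nTN$ and $w\cdot x\neq0$ for all $x\in X\setminus X'$. Since $w-w'\in E_0$, the inner products with the points of $X'$ have not changed. Hence $w$ is separating, and
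\[
\wt(f)\le nTN+3knD\,2^k(n+1)^{\eps k}.
\]

Theorem~\ref{thm:struct} gives $2^{|J|}\le\big(2^{1+2^{1/\eps}}k^{\eps/2}\big)^k$. So the first term is at most
\[
n^{4+2/\eps}\left(\frac{2^{1+2^{1/\eps}}\,e\,n}{k^{1/2-\eps}}\right)^k .
\]
The second term is at most $3n^2(4k^{1/2}n^\eps)^k$, and
\[
k^{1/2}n^\eps=\frac{n}{k^{1/2-\eps}}\left(\frac kn\right)^{1-\eps}\le\frac{n}{k^{1/2-\eps}} .
\]
Adding the two terms proves Theorem~\ref{thm:large}. \qed

\section{Near-optimality of the bounds}\label{sec:lower}

\subsection{Lower bounds.}
Lower bounds of the following two orders of magnitude are due to Babai et al.\ \cite{BHPS}. We include short proofs in the form that we need.

\begin{proposition}\label{prop:blocks}
Let $1\le k\le n-1$ and $m=\lfloor n/(k+1)\rfloor$. There is an exact threshold function of dimension $k$ all of whose integer representations satisfy $\|w\|_1\ge m^{k+1}$. In particular, $W(n,k)\ge m^{k+1}/n$.
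\end{proposition}

\begin{proof}
Take disjoint sets $K_0,\dots,K_k\subseteq[n]$, each of size $m$. Let $V$ be spanned by the indicator vectors $\one_{K_1},\dots,\one_{K_k}$, and let $w$ be separating for $V$. For $a\in\{0,\dots,m\}\times\{0,\dots,m-1\}^k$, let $x(a)$ be the point that has ones in the first $a_i$ positions of each $K_i$ and zeros elsewhere.

We claim that the integers $w\cdot x(a)$ are distinct. Suppose that $w\cdot x(a)=w\cdot x(b)$ with $a\ne b$, and assume without loss of generality that $a_0\ge b_0$. Then
\[
y=x(a)-x(b)+\sum_{i\ge1:\ a_i<b_i}\one_{K_i}
\]
lies in $\cube$ and satisfies $w\cdot y=0$. But $y$ is either nonzero on $K_0$ or nonconstant on some $K_i$ with $i\geq 1$. So $y\notin V$, a contradiction.

All values of $w\cdot x$ on the cube lie in an interval of length $\|w\|_1$. Hence $\|w\|_1\ge(m+1)m^k-1\ge m^{k+1}$.
\end{proof}

\begin{proposition}\label{prop:av}
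For $1\le k\le n-1$, $W(n,k)\ge k^{k/2}\,2^{-O(k)}$.
\end{proposition}

\begin{proof}
Alon and Vu \cite{AV} proved that there is a nonsingular $k\times k$ matrix $M$ with entries in $\{0,1\}$ such that $|(M^{-1})_{ij}|\ge k^{k/2}2^{-O(k)}$ for some $i,j$. Let $V$ be the row space of the $k\times n$ matrix $(M\mid e_j\mid0)$, and let $w$ be separating for $V$. Then
\[
(w_1,\dots,w_k)^T=-w_{k+1}M^{-1}e_j .
\]
If $w_{k+1}=0$, then $w$ is orthogonal to the first $k+1$ unit vectors. They would all lie in $V$, which is impossible. So $|w_{k+1}|\ge1$, and $|w_i|\ge|(M^{-1})_{ij}|$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tight}.}
Part (a) follows from Theorem~\ref{thm:main}, Proposition~\ref{prop:blocks} and the inequality $\|w\|_1\le n\|w\|_\infty$.

For the other parts, Propositions~\ref{prop:blocks} and~\ref{prop:av} give
\begin{equation}\label{eq:lower}
\log W(n,k)\ge k\cdot\max\Big\{\log\frac nk,\ \frac12\log k\Big\}-O(k).
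\end{equation}
The maximum is always at least $\frac13\log n$, which proves the lower bound in (b).

For the upper bound, fix $\eps\in(0,1)$. If $k\ge C_\eps/\eps$ and $n$ is large, Theorem~\ref{thm:large} gives
\[
\log W(n,k)\le k\log(n/\sqrt k)+3\eps k\log n .
\]
If $k<C_\eps/\eps$ and $n$ is large, the same inequality follows from Theorem~\ref{thm:main}. Since $\log n\le2\log(n/\sqrt k)$ and $\eps$ is arbitrary, this proves (b). Part (c) follows by comparing the upper bound in (b) with \eqref{eq:lower}. \qed

\section{Conclusions and Open Problems}\label{sec:concl}

The weight needed for exact threshold functions of dimension $k$ is $n^{\Theta(k)}$, and it is $\Theta(n^k)$ when $k$ is fixed. This closes the exponential gap in the exponent that was left in \cite{BHPS}. Some finer questions remain.

\begin{itemize}
\item For $k=n^\alpha$ with $0<\alpha<1$ fixed, our results place $\log W(n,k)/(k\log n)$ between $\max\{1-\alpha,\alpha/2\}$ and $1-\alpha/2$, up to $o(1)$. Which value is correct? To match the upper bound, a single function would have to combine the counting obstruction of Proposition~\ref{prop:blocks} with the determinantal obstruction of Proposition~\ref{prop:av}.

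\item The proof of Theorem~\ref{thm:large} enumerates equivalence classes and uses short lattice vectors. Can its bound be attained in polynomial time?

\item For fixed $k$, does $W(n,k)/n^k$ converge, and how does the limit depend on $k$?
\end{itemize}

\end{document}
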